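\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The exact connectivity of the $k$-out hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^n(k)$ be the random subgraph of the $n$-cube in which every vertex chooses $k$ of its edges. We determine the asymptotic distributions of the vertex connectivity and of the edge connectivity of $Q^n(k)$, uniformly for $1\le k\le n-1$. This closes the gap in the threshold theorem of Anastos. It also shows that connectivity, $k$-edge-connectivity and $k$-connectivity have three different thresholds. For instance, along an infinite sequence of pairs $(n,k)$, w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$. Throughout, $\log$ has base $2$ and $\ln$ has base $e$.} $Q^n(k)$ is $k$-edge-connected and has vertex connectivity $3$. Below the threshold, for $k\ge2$, we find the asymptotic number of vertices outside the giant component and show that the second largest component has size $\Theta(n/(k\log n))$. Finally, we show that the largest component of $Q^n(1)$ has $(2\ln 2+o(1))n^3$ vertices.
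\end{abstract}

\section{Introduction}

Let $Q^n$ be the graph on $V=\{0,1\}^n$ whose edges are the pairs at Hamming distance one. For $1\le k\le n-1$, the $k$-out hypercube $Q^n(k)$ is obtained by letting every vertex independently choose a uniformly random set of $k$ of its neighbors, and keeping the edges to the chosen neighbors. We study its components, its vertex connectivity $\kappa$ and its edge connectivity $\lambda$.

When the edges of $Q^n$ are kept independently, the corresponding questions have precise answers. Burtin \cite{Bu} located the connectivity threshold at edge probability $1/2$. Erd\H os and Spencer \cite{ES} showed that at $1/2$ the probability of connectivity tends to $e^{-1}$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} established the emergence of the giant component, and McDiarmid, Scott and Withers \cite{MSW} described the other components in the dense case. In the random edge process on $Q^n$, Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL} proved that, for fixed $\ell$, w.h.p.\ the graph is $\ell$-connected as soon as its minimum degree is $\ell$.

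In the $k$-out model the minimum degree is at least $k$ by construction. For fixed $k\ge2$ the $k$-out subgraph of the complete graph is w.h.p.\ $k$-connected, by a theorem of Fenner and Frieze \cite{FF}. Frieze and Johansson \cite{FJ} extended this to dense host graphs. For arbitrary host graphs, Holm, King, Thorup, Zamir and Zwick \cite{HKTZZ} and Chen and Chen \cite{CC} bound the expected number of edges that join different components.

The graph $Q^n(k)$ was studied by Anastos \cite{An}. Put
\[ k_0=\log n-2\log\log n .\]
He proved that w.h.p.\ $Q^n(1)$ has no giant component (his proof gives the bound $n^32^{n/2}$ on component sizes), and that $Q^n(2)$ has a component containing all but $o(2^n)$ vertices. His main theorem states that w.h.p.\ $Q^n(k)$ is disconnected for $k\le\lfloor k_0\rfloor$ and $k$-connected for $k\ge\lceil k_0\rceil+1$. This leaves open the value $k=\lceil k_0\rceil$, at which the transition takes place. He also asked for the size of the second largest component. We know of no later improvement of these results.

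We sharpen all three theorems. Let $\cL_1$ and $\cL_2$ be the numbers of vertices in the largest and second largest components of $Q^n(k)$. A \emph{$k$-cube} is a $k$-dimensional subcube of $Q^n$. For a $k$-cube $H$, let $b(H)$ be the number of vertices of $H$ that have a neighbor outside $H$ in $Q^n(k)$, and let $c(H)$ be the number of edges of $Q^n(k)$ that leave $H$. For $0\le \ell\le k$ define
\[
p=\binom nk^{-1}\Big(1-\frac kn\Big)^{n-k},\qquad
\mu_\ell=\binom nk2^{n-k}\binom{2^k}{\ell}p^{2^k-\ell},\qquad
\nu_\ell=\mu_0\,\frac{(kn2^k)^\ell}{\ell!}.
\]

\begin{thm}\label{first}
For $k=1$, w.h.p.\ $\cL_1=(2\ln2+o(1))n^3$.
\end{thm}

\begin{thm}\label{second}
Let $2\le k\le k_0$. Then w.h.p.\ the following hold.
\begin{enumerate}
\item $2^n-\cL_1=(1+o(1))2^k\mu_0$. All but $o(\mu_0)$ of the vertices outside the largest component lie in components that are $k$-cubes.
\item $\displaystyle\max\Big\{2^k,\ \frac{(1-o(1))n}{k\log n}-2^{k-1}\Big\}\le \cL_2\le\frac{(1+o(1))n}{(k-1)\log n}$.
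\item If $k=2$, then $\cL_2=(1+o(1))n/\log n$.
\end{enumerate}
\end{thm}

Thus $\cL_2=\Theta(n/(k\log n))$ in this whole range, and $\cL_2=(1+o(1))n/(k\log n)$ if both $k$ and $k_0-k$ tend to infinity.

Our main result is the next theorem. We couple the graphs $Q^n(k)$ by letting each vertex rank its neighbors at random and choose the first $k$.

\begin{thm}\label{third}
\begin{enumerate}
\item W.h.p., simultaneously for all $1\le k\le n-1$,
\[ \kappa(Q^n(k))=\min\{k,\min_H b(H)\},\qquad \lambda(Q^n(k))=\min\{k,\min_Hc(H)\},\]
where $H$ ranges over the $k$-cubes.
\item Uniformly for $0\le\ell<k\le n-1$,
\[ \P\big(\kappa(Q^n(k))>\ell\big)=e^{-\mu_\ell}+o(1),\qquad \P\big(\lambda(Q^n(k))>\ell\big)=e^{-\nu_\ell}+o(1).\]
\item If $k>k_0$, then w.h.p.\ every component but the largest is a $k$-cube. The number of these components is within total variation distance $o(1)$ of a Poisson variable with mean $\mu_0$.
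\end{enumerate}
\end{thm}

In particular, $Q^n(k)$ is connected with probability $e^{-\mu_0}+o(1)$ and $k$-connected with probability $e^{-\mu_{k-1}}+o(1)$, for every $k$. Since $k$ is an integer, the critical window is easiest to see by varying $n$.

\begin{cor}\label{window}
\begin{enumerate}
\item Let $k_1=k_0+3\log\log n/\ln n$. There is a constant $C$ such that w.h.p.\ $Q^n(k)$ is disconnected if $k\le k_1-C/\log n$ and $k$-connected if $k\ge k_1+C/\log n$.
\item Let $k\to\infty$ and let $n_k$ be the largest $n$ for which $\mu_0\le1$. Then $n_k=(1+o(1))k^22^k$. Let $n=n_k-m$ with $|m|\le k^4$. The probability that $Q^n(k)$ is connected tends to $0$ if $m\to-\infty$, tends to $1$ if $m\to+\infty$, and is bounded away from $0$ and $1$ if $m$ is bounded.
\item In the setting of part 2, fix $\epsilon>0$ and let $1\le\ell<k$. W.h.p.\ $\kappa>\ell$ if $m\ge(1+\epsilon)k^2\ell$, and $\kappa\le\ell$ if $m\le(1-\epsilon)k^2\ell$. The same holds for $\lambda$ with $2k\ell$ in place of $k^2\ell$.
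\end{enumerate}
\end{cor}

The theorem of \cite{An} suggests that $Q^n(k)$ is $k$-connected as soon as it is connected, and it is informally summarized there in this way. Corollary \ref{window} shows that this fails at $k=\lceil k_0\rceil$ for infinitely many $n$. For $n=n_k-\lfloor k^2/2\rfloor$, w.h.p.\ the graph is connected and has a cut vertex. For $n=n_k-\lfloor5k^2/2\rfloor$, w.h.p.\ $\lambda=k$ and $\kappa=3$.

Several ideas come from \cite{An}: isolated $k$-cubes as the obstruction to connectivity, the first moment estimate in Lemma \ref{amgm}, and exposing the second choices of the two parity classes in separate rounds. Combining sprinkling with isoperimetry goes back to \cite{AKS}. The main additional ingredients are an expansion property of $Q^n(2)$, which rules out large separated sets for all $k$ at once, and a classification of the small separated sets, which rests on a stability theorem of Ellis \cite{El}.

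Section 2 collects notation and tools. Theorems \ref{first} and \ref{second} are proved in Sections 3 and 4. Section 5 counts the $k$-cubes with small boundary. Section 6 shows that they determine the connectivity, and proves Theorem \ref{third} and Corollary \ref{window}. Section 7 states what remains open.

\section{Notation and preliminaries}

Put $N=2^n$. We assume that $n$ is large, and all error terms are uniform in $k$ and $\ell$. Unless another graph is named, the words \emph{neighbor}, \emph{distance} and \emph{connected} refer to $Q^n$. We write $d(v,A)$ for the number of neighbors of $v$ in $A$, $E(A)$ for the set of edges of $Q^n$ inside $A$, and $d(A,B)$ for the number of edges of $Q^n$ between disjoint sets $A$ and $B$. The vertex $x\oplus j$ is obtained from $x$ by changing coordinate $j$. A vertex is \emph{even} or \emph{odd} according to the sum of its coordinates.

We use three elementary facts freely. Two vertices have at most two common neighbors. A vertex outside a subcube has at most one neighbor in it. A $k$-cube is $k$-connected, and hence $k$-edge-connected.

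The first two lemmas are the edge-isoperimetric inequality and its stability version. Both are stated in \cite{El}, where the second is proved.

\begin{lem}\label{iso}
Every nonempty $A\subset V$ has $2|E(A)|\le|A|\log|A|$. In particular $d(A,V\setminus A)\ge\min\{|A|,|V\setminus A|\}$.
\end{lem}

\begin{lem}[Ellis]\label{ellis}
There is an absolute constant $\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and a nonempty $A\subset V$ has $2|E(A)|\ge|A|(\log|A|-\epsilon)$, then $|A\triangle H|\le3\epsilon|A|$ for some subcube $H$.
\end{lem}

\begin{lem}[see \cite{MSW}]\label{trees}
Each vertex lies in at most $(en)^{s-1}$ connected sets of size $s$.
\end{lem}

\begin{lem}[Arratia, Goldstein and Gordon \cite{AGG}]\label{stein}
Let $X$ count how many of finitely many events $A_i$ occur. Suppose that $i\in I_i$ and that $A_i$ is independent of the family $(A_j)_{j\notin I_i}$, for each $i$. Then the total variation distance between $X$ and a Poisson variable with mean $\E X$ is at most
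\[ 2\sum_i\sum_{j\in I_i}\P(A_i)\P(A_j)+2\sum_i\sum_{j\in I_i\setminus\{i\}}\P(A_i\cap A_j).\]
\end{lem}

\begin{lem}[Reimer \cite{Re}]\label{reimer}
In a finite product probability space, the probability that events $A$ and $B$ are both certified, by disjoint sets of coordinates, is at most $\P(A)\P(B)$.
\end{lem}

\begin{lem}\label{amgm}
If $\emptyset\ne S\subset A\subset V$, then $\prod_{v\in S}d(v,A)\le(|A|\log|A|/|S|)^{|S|}$. The probability that all vertices of $S$ make all their $k$ choices in $A$ is at most
\[ \Big(\frac{|A|\log|A|}{n|S|}\Big)^{k|S|}.\]
\end{lem}
\begin{proof}
We have $\sum_{v\in S}d(v,A)\le2|E(A)|$. Apply Lemma \ref{iso} and the arithmetic-geometric mean inequality. A vertex $v$ makes its $k$ choices in $A$ with probability at most $(d(v,A)/n)^k$.
\end{proof}

For a $k$-cube $H$ and $v\in H$, let $Y_v$ be the number of edges of $Q^n(k)$ that leave $H$ at $v$. Distinct vertices of $H$ have no common neighbor outside $H$, so these variables are independent. Also $\P(Y_v=0)=p$. Hence
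\begin{equation}\label{binom}
b(H)\sim Bin(2^k,1-p),
\end{equation}
and $\mu_0$ is the expected number of $k$-cubes that are components. The pair $(b(H),c(H))$ depends only on the choices of the vertices within distance one of $H$. If $k\le25\log n$, the number of $k$-cubes within distance two of $H$ is at most
\begin{equation}\label{dep}
D=2^kn^2\binom nk=2^{O(\log^2n)}.
\end{equation}

\begin{lem}\label{many}
Let $1\le k\le k_0$. Then $\mu_0\ge2^{n/\log n}$, and with probability $1-o(1/n)$ the number of $k$-cubes that are components of $Q^n(k)$ is $(1+o(1))\mu_0$.
\end{lem}
\begin{proof}
Since $1/p\le(en)^k$,
\[ \log\mu_0\ge n-k-2^kk\log(en)\ge n-k-n\Big(1-\frac{2\log\log n}{\log n}\Big)\Big(1+\frac{\log e}{\log n}\Big)\ge\frac n{\log n}.\]
The variance of the number in question is at most $D\mu_0$. Apply Chebyshev's inequality with deviation $\mu_0/n$.
\end{proof}

\section{The largest component of $Q^n(1)$}

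Let $f(u)$ be the choice of $u$, and let $T(v)=\{u:f^j(u)=v\text{ for some }j\ge0\}$. Every component equals $T(v)$ for any vertex $v$ on its directed cycle, so $\cL_1=\max_v|T(v)|$. The edges $uf(u)$ with $u\in T(v)\setminus\{v\}$ form a tree rooted at $v$. It contains a given subtree $\tau\ni v$ of $Q^n$ with probability $n^{-\|\tau\|}$, where $\|\tau\|$ is the number of edges. Associating to each $A\subset T(v)$ the smallest subtree containing $A\cup\{v\}$, we get
\begin{equation}\label{gf}
\E(1+x)^{|T(v)|}=\sum_{(\tau,A)}x^{|A|}n^{-\|\tau\|}.
\end{equation}
Here $\tau$ ranges over the subtrees containing $v$, and $A$ over the subsets of $V(\tau)$ that contain all leaves other than $v$. Put $W=|T(v)|/(2n^2)$.

\subsection{The upper bound}

\begin{lem}\label{tail}
$\P(W\ge t)\le2e^{-t}$ for all $t\ge0$.
\end{lem}
\begin{proof}
Take $1+x=e^{1/(2n^2)}$. Lifting each $\tau$ to the infinite $n$-regular tree shows that the sum in \eqref{gf} is at most the corresponding sum in that tree. Let $F_h$ be the corresponding sum, restricted to $A\neq\emptyset$, in the complete $(n-1)$-ary tree of depth $h$. With $F_{-1}=0$ we have
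\[ 1+F_h=(1+x)(1+F_{h-1}/n)^{n-1}.\]
If $F_{h-1}\le1/n$, the right side is at most $\exp(1/n-1/(2n^2))\le1+1/n$. So $F_h\le1/n$ for all $h$, and $\E e^W\le(1+x)(1+n^{-2})^n\le2$.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{embed}
Let $\tau$ be a tree rooted at a leaf, with maximum degree at most $3$, at most $n$ vertices of degree $3$, and $\|\tau\|\le2n^2\log n$. Then $\tau$ has at least $(n-1)^{\|\tau\|}e^{-O(\sqrt n)}$ embeddings in $Q^n$ that send the root to $v$.
\end{lem}
\begin{proof}
Map the root to $v$ and treat the other vertices in breadth-first order. Map $w$ to a uniformly random neighbor of the image of its parent, excluding the images of earlier vertices within distance $4$ of $w$ in $\tau$. At most $45$ neighbors are excluded. So, given the past, each direction is used with probability at most $2/n$.

Two vertices can receive the same image only if their distance $t$ in $\tau$ is even and at least $6$. Put $r=\min\{t,10\}$ and consider the $r$ edges of the path between them that are mapped last. Given the earlier steps, a collision prescribes the sum modulo $2$ of the $r$ corresponding unit vectors. Only $O(n^{r/2})$ sequences of directions have a prescribed sum, so the collision has probability $O(n^{-r/2})$. The map therefore fails to be injective with probability $O(\|\tau\|n^{-3}+\|\tau\|^2n^{-5})=o(1)$.

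Call a step irregular if more than one neighbor is excluded. Suppose that no vertex of degree $3$ is within distance $4$ of $w$. Then only the images of its second and fourth ancestors can be excluded. The latter is excluded only if two of the three edges between the fourth ancestor and the parent have the same direction, which has probability $O(1/n)$. So the expected number of irregular steps is $O(n+\|\tau\|/n)=O(n\log n)$.

With probability at least $1/2$, then, we obtain an embedding using at most $n^{3/2}$ irregular steps. Each such embedding has probability at most $(n-1)^{-\|\tau\|}(1+O(1/n))^{n^{3/2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Lemma \ref{tail} and a union bound give $\cL_1\le2n^2(n\ln2+\log n)$ w.h.p.

For the lower bound, fix a small $\delta>0$ and put $m=\lfloor n\ln2/(1+2\delta)\rfloor$. There are $4^me^{-o(n)}$ plane binary trees with $m$ leaves and an additional pendant root. Replace each of the $2m-1$ edges of such a tree by a path of length between $1$ and $n\log n$, and embed the result using Lemma \ref{embed}. Each subtree of $Q^n$ arises at most $2^{m-1}$ times. Take $A$ to be its $m$ leaves other than $v$. The coefficient of $x^m$ in \eqref{gf} then satisfies
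\[ \E\binom{|T(v)|}m\ge2^me^{-o(n)}\Big(\sum_{1\le j\le n\log n}(1-1/n)^j\Big)^{2m-1}=(2n^2)^me^{-o(n)}.\]
Hence $\E W^m\ge m!\,e^{-o(n)}=(m/e)^me^{-o(n)}$.

The function $t^me^{-t}$ is log-concave with its maximum at $t=m$. So, by Lemma \ref{tail}, the values of $W$ outside $[(1-\delta)m,(1+\delta)m]$ contribute at most $(m/e)^me^{-\Omega(n)}$ to $\E W^m$. It follows that
\[ \P\big(W\ge(1-\delta)m\big)\ge e^{-m-o(n)}(1+\delta)^{-m}\ge N^{-1}e^{\Omega(n)}.\]

Let $Z$ count the vertices $v$ with $|T(v)|\ge2(1-\delta)mn^2$. Then $\E Z\ge e^{\Omega(n)}$. If two counted vertices lie in different components, the two events are certified by the values of $f$ on disjoint sets. Lemmas \ref{reimer} and \ref{tail} give
\[ \E Z^2\le(\E Z)^2+\E(Z\cL_1)\le(\E Z)^2+n^4\E Z+2N^3e^{-n^2/2}.\]
So $Z>0$ w.h.p. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{The giant component and its complement}

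\subsection{Large sets have many neighbors}

The next lemma concerns $Q^n(2)$. Under our coupling its conclusion passes to every $Q^n(k)$ with $k\ge2$.

\begin{lem}\label{large}
W.h.p.\ every connected set $S$ with $n^{20}\le|S|\le N/2$ has more than $n$ neighbors outside $S$ in $Q^n(2)$.
\end{lem}

Let $G'$ consist of the first choices of all vertices and the second choices of the even vertices. Let $B$ be the union of the components of $G'$ with fewer than $n^7$ vertices.

\begin{lem}\label{bad}
W.h.p.\ every component of $Q^n[B]$ has at most $n^2$ vertices, and $d(v,B)\le n/10$ for all $v\in V$.
\end{lem}
\begin{proof}
Call a connected set \emph{almost closed} if all its vertices, with at most one exception, make their $G'$-choices inside it.

\medskip\noindent\textbf{Claim.} W.h.p.\ every almost closed set of size at most $n^9$ has fewer than $n/100$ even vertices.

\medskip\noindent\emph{Proof of the Claim.} Suppose that such a set has $t\ge n/100$ even vertices, and take a spanning tree of it. Keep the even vertices, the odd vertices of the set that they choose, and the at most $t-1$ odd vertices that are not leaves of the tree. We obtain an almost closed set $S$ of size $s\le4t$.

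For given $S$ and a given exceptional vertex, at least $s+t-2\ge5s/4-2$ choices must fall in $S$. Every $v\in S$ has $d(v,S)\ge1$, so by Lemma \ref{amgm} this has probability at most
\[ n^{2-5s/4}\prod_{v\in S}d(v,S)^2\le n^{2-5s/4}(\log s)^{2s}.\]
By Lemma \ref{trees}, the Claim fails with probability at most
\[ \sum_{n/100\le s\le n^9}Nsn^2\Big(\frac{e\log^2s}{n^{1/4}}\Big)^s=o(1).\]

Assume the conclusion of the Claim. Assume also that no vertex is the first choice of $n/100$ or more vertices, which fails with probability at most $N^2n^{-n/100}=o(1)$.

For $v\in V$, let $K(v)$ be the component of $v$ in $Q^n[B\cup\{v\}]$. We can build $K(v)$ from $\{v\}$ by adding components of $G'$ inside $B$ one at a time, keeping the set connected. Every intermediate set is almost closed. If $K(v)$ had at least $n/100$ even vertices, the first intermediate set with this property would have size at most $(n+1)(n/100+n^7)\le n^9$, contrary to the Claim. So $K(v)$ has fewer than $n/100$ even vertices, and $|K(v)|\le n^2$.

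If $v$ is odd, this also gives $d(v,B)<n/100$. If $v$ is even, the first choice of each neighbor of $v$ in $B$ is an even vertex of $K(v)$. At most $n/100$ of these neighbors choose $v$, and at most two choose any other given vertex. So $d(v,B)\le3n/100$.
\end{proof}

\begin{lem}\label{route}
If $d(v,B)\le n/10$ for all $v$, then every partition $V\setminus B=T\cup T'$ satisfies $d(T,T')\ge2\min\{|T|,|T'|\}/n^4$.
\end{lem}
\begin{proof}
Put $\phi(x)=x$ for $x\notin B$. For $x\in B$, let $\phi(x)$ be a neighbor of $x$ outside $B$. By Lemma \ref{iso}, at least $\min\{|T|,|T'|\}$ edges $xy$ have $\phi(x)\in T$ and $\phi(y)\in T'$. For each of them there is a coordinate $j$ such that the sequence
\[ \phi(x),\quad\phi(x)\oplus j,\quad x\oplus j,\quad y\oplus j,\quad\phi(y)\oplus j,\quad\phi(y)\]
avoids $B$, since at most $4n/10$ coordinates fail. Consecutive terms are equal or adjacent. So the sequence contains an edge between $T$ and $T'$, both of whose ends are within distance $3$ of $x$. A given edge arises in this way from at most $n^4/2$ edges $xy$.
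\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Condition on the choices that define $G'$, and assume the conclusion of Lemma \ref{bad}. Then $|B|\le N/10$.

Let $|L|\le n$. Call a component of $G'-L$ \emph{large} if it has at least $n^7$ vertices. Large components are disjoint from $B$. Let $Z_L$ be the set of vertices that lie neither in $B$ nor in a large component. Every component of $G'-L$ inside $Z_L$ has a neighbor in $L$, so $|Z_L|\le n+n^2\cdot n^7\le2n^9$.

Let $T$ be a union of large components with $n^{15}\le t=|T|\le N/2$. The set $V\setminus(B\cup T)$ has at least $t/2$ vertices. By Lemma \ref{route}, at least
\[ t/n^4-n|Z_L|\ge t/(2n^4)\]
edges of $Q^n$ join $T$ to other large components. None of them is in $G'$, and each has an odd end. So the second choices of the odd vertices miss all of them with probability at most $\exp(-t/(2n^5))$.

There are at most $(N+1)^n\le e^{n^2}$ sets $L$. Given $L$ and $t$, there are at most $(N+1)^{t/n^7}\le e^{t/n^6}$ sets $T$. Summing over $t\ge n^{15}$, we see that w.h.p., for all such $L$ and $T$, some edge of $Q^n(2)$ joins $T$ to another large component of $G'-L$.

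Now suppose that $S$ violates the lemma, and let $L$ be its set of outside neighbors in $Q^n(2)$. Then $S$ is a union of components of $G'-L$. Each component of $Q^n[S\cap B]$ has at most $n^2$ vertices and has a neighbor in $S\setminus B$. Hence $|S|\le(n^3+1)|S\setminus B|$. The union $T$ of the large components inside $S$ therefore has at least $|S\setminus B|-|Z_L|\ge n^{15}$ vertices. An edge of $Q^n(2)$ from $T$ to another large component ends outside $S\cup L$, a contradiction.
\end{proof}

\subsection{The small components}

\begin{lem}\label{threehalves}
If $S\neq\emptyset$ and $Q^n[S]$ has minimum degree at least $k$, then $S$ is a $k$-cube or $|S|\ge3\cdot2^{k-1}$.
\end{lem}
\begin{proof}
We use induction, the case $k=0$ being trivial. Suppose that $|S|<3\cdot2^{k-1}$, and split $S$ by a coordinate into two nonempty parts. The smaller part has minimum degree at least $k-1$, so it is a $(k-1)$-cube. Each of its vertices has a neighbor in the other part, so $S$ contains a $k$-cube $H$. If $S\setminus H$ were nonempty, it would have minimum degree at least $k-1$, and hence at least $2^{k-1}$ vertices.
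\end{proof}

\begin{lem}\label{plant}
Let $k\le k_0$. If $Q^n[S]$ is connected and has minimum degree at least $k$, and $s=|S|\le n/\log n$, then $S$ is a component of $Q^n(k)$ with probability at least $(e^2n)^{-ks}$.
\end{lem}
\begin{proof}
Fix a rooted spanning tree of $Q^n[S]$. Prescribe for each vertex of $S$ a set of $k$ neighbors in $S$ that includes its parent, if it has one. These choices are made with probability at least $n^{-ks}$. A vertex $y\notin S$ avoids $S$ with probability at least
\[ \Big(1-\frac{d(y,S)}{n-k}\Big)^k\ge e^{-2kd(y,S)/n},\]
since $d(y,S)\le s$. Finally, $\sum_yd(y,S)\le ns$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{large}, w.h.p.\ no component has size in $[n^{20},N/2]$. For $s\le n^{20}$, Lemmas \ref{trees} and \ref{amgm} bound the expected number of vertices in components of size $s$ by
\begin{equation}\label{comp}
N(en)^{s-1}\Big(\frac{\log s}n\Big)^{ks}\le Nn^{-1-(1-o(1))(k-1)s}.
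\end{equation}
By Lemma \ref{threehalves}, components that are not $k$-cubes have $s\ge3\cdot2^{k-1}$. Now $\mu_0\ge Nn^{-(1+o(1))k(2^k-1)}$, and
\[ 1+3(k-1)2^{k-1}\ge\tfrac76\,k(2^k-1)\qquad\text{for all }k\ge2.\]
So the sum of \eqref{comp} over $s\ge3\cdot2^{k-1}$ is $o(\mu_0)$. By Markov's inequality and Lemma \ref{many}, w.h.p.\ the components of size at most $N/2$ contain $(1+o(1))2^k\mu_0=o(N)$ vertices, and all but $o(\mu_0)$ of these lie in $k$-cubes. This proves part 1 and the bound $\cL_2\ge2^k$.

Fix $\epsilon>0$. The sum of \eqref{comp} over $s\ge(1+\epsilon)n/((k-1)\log n)$ is $o(1)$. This gives the upper bound on $\cL_2$.

For the lower bounds, let $s\le n/\log n$. The event that the component of $v$ has exactly $s$ vertices depends only on the choices made within distance $s$ of $v$. A ball of radius $2s$ has $2^{o(n)}$ vertices, so there are $2^{n-o(n)}$ vertices for which these events are independent. Thus a component of size $s$ exists w.h.p.\ provided the event has probability at least $2^{-(1-\epsilon/2)n}$.

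Let $s$ be the largest multiple of $2^{k-1}$ not exceeding $(1-\epsilon)n/(k\log n)$. We may assume that $s\ge2^k$, since $\cL_2\ge2^k$. Apply Lemma \ref{plant} to the product of a $(k-1)$-cube and a path with $s/2^{k-1}$ vertices in the other coordinates. This gives the required probability and completes part 2.

For $k=2$, take $s=\lfloor(1-\epsilon)n/\log n\rfloor$. Consider a path of length $s-7$ from $v$ that uses distinct coordinates from $\{3,\dots,n\}$. At each of its ends attach the $2$-cube in coordinates $1,2$. This gives at least $(n/2)^{s-7}$ connected sets of size $s$ that contain $v$ and have minimum degree at least $2$. The events that they are components are disjoint. By Lemma \ref{plant}, their union has probability at least $n^{-(1+o(1))s}\ge2^{-(1-\epsilon/2)n}$. This proves part 3.
\end{proof}

\section{Connectivity of $Q^n(k)$: the obstructions}

In this section $k_0<k\le25\log n$. In this range
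\begin{equation}\label{range}
\log\binom nk=(1+o(1))k\log n,\qquad 2^kk\log n\ge(1-o(1))n .
\end{equation}

\begin{lem}\label{poisson}
Let $0\le\ell\le k$. Let $X$ be the number of $k$-cubes with $b(H)\le\ell$ (respectively $c(H)\le\ell$). Then $\E X=(1+o(1))\mu_\ell$ (respectively $(1+o(1))\nu_\ell$), and $X$ is within total variation distance $2^{-n/3}$ of a Poisson variable with mean $\E X$.
\end{lem}
\begin{proof}
There are $\binom nk2^{n-k}$ cubes $H$. Since $kp=o(1)$, \eqref{binom} gives
\[ \P(b(H)\le\ell)=(1+o(1))\binom{2^k}\ell p^{2^k-\ell}.\]

Next consider $c(H)=\sum_{v\in H}Y_v$. Fix $j$ of the $n-k$ edges of $Q^n$ that leave $H$ at $v$. The probability that none of the other $n-k-j$ is present equals
\[ p\binom{k+j}j\Big(\frac n{n-k}\Big)^j.\]
Put $a=k(n+1)$. The case $j=1$ gives
\[ \P(Y_v=1)=(n-k)\,p\,\Big(\frac{(k+1)n}{n-k}-1\Big)=pa.\]
For $j\ge2$ we have $\binom{k+j}j\le k^j$, as $k\ge4$, and so $\P(Y_v=j)\le pa^j/j!$. By independence and the multinomial theorem,
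\[ \binom{2^k}ja^jp^{2^k}\le\P(c(H)=j)\le\frac{(2^ka)^j}{j!}\,p^{2^k}.\]
For $j\le k$ both sides are $(1+o(1))(kn2^k)^jp^{2^k}/j!$. The term $j=\ell$ dominates the sum over $j\le\ell$. This proves the statements about $\E X$.

For the Poisson approximation, note that either event implies $b(H)\le k$. In that case all but at most $k$ vertices of $H$ choose exactly their $k$ neighbors in $H$. By \eqref{range},
\[ \P(b(H)\le k)\le2^{k^2}\binom nk^{-(2^k-k)}\le2^{-(1-o(1))n}.\]
Distinct $k$-cubes satisfy $|H\cup H'|\ge3\cdot2^{k-1}$, so in the same way
\[ \P\big(b(H)\le k,\ b(H')\le k\big)\le2^{2k^2}\binom nk^{-(3\cdot2^{k-1}-2k)}\le2^{-(3/2-o(1))n}.\]
By \eqref{dep} there are $2^{n+o(n)}$ pairs of $k$-cubes within distance two of each other. Lemma \ref{stein} now gives the bound $2^{-n/2+o(n)}$.
\end{proof}

\section{Vertex and edge connectivity of $Q^n(k)$}

Write $G=Q^n(k)$. We show that the obstructions counted in Section 5 are the only ones that matter.

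\begin{defn}
A \emph{separation} is a pair $(S,L)$ such that $G[S]$ is connected, $1\le|S|\le N/2$, $L$ is the set of $G$-neighbors of $S$ outside $S$, and $|L|\le k-1$.
\end{defn}

In a separation, $S\cup L$ is connected and every vertex of $S$ makes all its choices in $S\cup L$. In particular $|S|\ge2$.

\subsection{Small separations}

The two lemmas in this subsection are deterministic.

\begin{lem}\label{size}
Let $X,Y\subset V$ be disjoint, with $|X|\ge2$ and $|Y|\le k$. If $d(x,X\cup Y)\ge k$ for all $x\in X$, then $|X|\ge(1-o(1))2^k$ as $k\to\infty$.
\end{lem}
\begin{proof}
Two vertices of $X$ together have at least $2k-2$ neighbors in $X\cup Y$, so $|X|\ge k-2\ge k/2$. Lemma \ref{iso} gives $k|X|\le(|X|+k)\log(|X|+k)$. Hence $\log(|X|+k)\ge k/3$. Using the same inequality again,
\[ \log(|X|+k)\ge k-\frac{k^2}{|X|+k}=k-o(1).\qedhere\]
\end{proof}

Fix $\gamma=\min\{\epsilon_0/2,10^{-3}\}$, where $\epsilon_0$ is as in Lemma \ref{ellis}.

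\begin{lem}\label{small}
Let $k$ be sufficiently large, and let $(S,L)$ be a separation with $|S|\le(1+\gamma)2^k$. Then there is a $k$-cube $H$ with the following properties.
\begin{enumerate}[(i)]
\item Either $b(H)\le|L|$, or $|L|=k-1$ and $c(H)\le k$.
\item If exactly $j$ edges of $G$ leave $S$ and $j<k$, then $c(H)\le j$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $A=S\cup L$. By Lemma \ref{size}, $|A|\ge(1-o(1))2^k$. Therefore
\[ 2|E(A)|\ge k|S|\ge|A|\big(k-k^2/|A|\big)\ge|A|(\log|A|-2\gamma).\]
Lemma \ref{ellis} gives a subcube $H$ with $|A\triangle H|\le6\gamma|A|\le2^k/100$. Comparing sizes shows that $H$ is a $k$-cube and that $|S\cap H|\ge2^{k-1}$.

Every vertex of $S\setminus H$ has at least $k-1$ neighbors in $A\setminus H$, and $|L\setminus H|\le k-1$. Since $|S\setminus H|\le2^k/100$, Lemma \ref{size} with $k-1$ in place of $k$ shows that
\[ |S\setminus H|\le1.\]

(i) Let $U$ be the set of vertices of $H$ that lie in $L$ or have a neighbor in $A\setminus H$. Then $|U|\le|L|+|S\setminus H|\le k$, so $(S\cap H)\setminus U$ is nonempty. Every vertex in this set has all its $G$-neighbors in $H$. It is therefore joined in $G$ to all its $k$ neighbors in $H$, and these lie in $A$. Consequently,
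\begin{equation}\label{spread}
\text{if $H\setminus U$ is connected, then $H\setminus U\subset S$ and $b(H)\le|U|$.}
\end{equation}
If $|U|\le|L|$, then $H\setminus U$ is connected because $H$ is $k$-connected, and we are done.

Otherwise $S\setminus H=\{v\}$ and $|U|=|L|+1$. The vertex $v$ has $k$ neighbors in $A$, at most one of them in $H$. So $|L|=k-1$, the set $L$ consists of neighbors of $v$ outside $H$, and $v$ has a neighbor $u\in H$. A vertex $v\oplus i\in L$ has a neighbor in $H$ only if $i$ is a direction of $H$, and that neighbor is $u\oplus i$. Thus $U$ consists of $u$ and $k-1$ of its neighbors in $H$.

Deleting these $k-1$ neighbors from $H$ leaves a connected graph in which $u$ has degree one. So $H\setminus U$ is connected, and $H\setminus U\subset S$ by \eqref{spread}. Every vertex of $U$ has a neighbor in $H\setminus U$, and hence lies in $A$. Since $L\cap H=\emptyset$, we get $H\subset S$. All edges of $G$ that leave $H$ therefore end in $L\cup\{v\}$, and $c(H)\le k$.

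(ii) Let $S'$ be a nonempty proper subset of $H$. Each $x\in S'$ chooses at least $k-d(x,S')=d(x,H\setminus S')$ vertices outside $S'$. So at least $d(S',H\setminus S')\ge k$ edges of $G$ leave $S'$.

If $S\subset H$, it follows that $S=H$ and $c(H)=j$. If $S\setminus H=\{v\}$, then at least $k-1$ edges leave $S$ at $v$. So $j=k-1$, and no edge leaves $S$ elsewhere. Then at most one edge leaves $S\cap H$, which forces $S\cap H=H$ and $c(H)\le1\le j$.
\end{proof}

\subsection{Proof of Theorem \ref{third}}

\begin{lem}\label{medium}
Let $k_0<k\le25\log n$. With probability $1-o(1/n)$ there is no separation with $(1+\gamma)2^k\le|S|\le n^{20}$.
\end{lem}
\begin{proof}
Let $|S|=s$. Choose first the connected set $S\cup L$ and then $L$. By Lemma \ref{trees}, there are at most $kN(en)^{s+k}(2s)^k\le Nn^{3s}$ possible pairs. By Lemma \ref{amgm}, each is a separation with probability at most $(2\log(2s)/n)^{ks}$. Since $k\to\infty$, the probability in question is at most
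\[ \sum_{s\ge(1+\gamma)2^k}Nn^{-(1-o(1))ks}\le2^{-\gamma n/2},\]
by \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We begin with the upper bounds in part 1. Clearly $\lambda\le c(H)$. Also $\kappa\le b(H)$ whenever $b(H)<k$, since deleting the vertices counted by $b(H)$ separates the rest of $H$ from $V\setminus H$.

As observed in \cite{An}, there is w.h.p.\ a vertex of degree $k$. Indeed, a given vertex has degree $k$ with probability $(1-k/n)^{n-k}\ge e^{-n/e}$. These events are independent for a set of $N/n^2$ vertices at mutual distances at least $3$. So, with probability at least $1-n\exp(-Ne^{-n/e}/n^2)$, we have $\kappa\le\lambda\le k$ for every $k$.

For the rest of the proof assume the conclusion of Lemma \ref{large}. Note that if $\kappa<k$, then there is a separation with $|L|\le\kappa$. Similarly, if $\lambda<k$, then there is a separation in which at most $\lambda$ edges leave $S$. To see this, delete a minimum cut and let $S$ be a smallest component. We consider three ranges of $k$.

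\medskip\noindent\emph{Case 1: $k\le k_0$.} By Lemma \ref{many}, w.h.p.\ for every such $k$ some $k$-cube is a component. Then both sides of both identities in part 1 are zero. Part 2 holds because $\mu_\ell,\nu_\ell\ge\mu_0\ge2^{n/\log n}$.

\medskip\noindent\emph{Case 2: $k>25\log n$.} By Lemma \ref{size}, a separation would have $|S|\ge2^{k-1}>n^{20}$, which Lemma \ref{large} excludes. So $\kappa=\lambda=k$, and the upper bounds show that $b(H),c(H)\ge k$ for all $H$. Since $p\le1/n$ and $2^k>n^{25}$,
\[ \mu_\ell,\ \nu_\ell\le3^n(kn2^k)^kn^{-(2^k-k)}=o(1).\]
All three parts follow.

\medskip\noindent\emph{Case 3: $k_0<k\le25\log n$.} By Lemmas \ref{large} and \ref{medium}, w.h.p.\ for every such $k$ all separations have $|S|\le(1+\gamma)2^k$. Lemma \ref{small}(ii) then gives the identity for $\lambda$. Lemma \ref{small}(i) gives the identity for $\kappa$, unless some $k$-cube has $c(H)\le k$ while no $k$-cube has $b(H)\le k-1$. To rule out this event, observe that
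\[ \frac{\nu_k}{\mu_{k-1}}\le(kn2^k)^kp^{k-1}\le2^{O(\log^2n)-(1-o(1))k^2\log n}\le n^{-2}.\]
So $\nu_k\le1/n$ or $\mu_{k-1}\ge n$. In either case Lemma \ref{poisson} shows that the event has probability $O(1/n)$. There are $O(\log n)$ values of $k$ in this range, so part 1 follows.

Part 2 follows from part 1 and Lemma \ref{poisson}, since $e^{-(1+o(1))x}=e^{-x}+o(1)$ uniformly in $x\ge0$. Finally, a component with at most $N/2$ vertices gives a separation with $L=\emptyset$. It thus has at most $(1+\gamma)2^k$ vertices, and is a $k$-cube by Lemma \ref{threehalves}. Part 3 follows from Lemma \ref{poisson} with $\ell=0$, for which $\E X=\mu_0$ exactly.
\end{proof}

\subsection{The critical window}

\begin{proof}[Proof of Corollary \ref{window}]
For $k\le25\log n$ we have $\log(1/p)=k(\log n-\log k+O(1))$ and, for $\ell<k$,
\begin{equation}\label{logmu}
\log\mu_\ell=n-2^k\log(1/p)+O(\log^3n).
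\end{equation}
If $k=k_0+\delta$ with $0\le\delta\le1$, this becomes
\[ \log\mu_\ell=n-2^\delta n\Big(1-\frac{3\log\log n+O(1)}{\log n}\Big).\]
For a large constant $C$, this tends to $+\infty$ if $k\le k_1-C/\log n$ and to $-\infty$ if $k\ge k_1+C/\log n$. If $k_0+1\le k\le25\log n$, then \eqref{logmu} is at most $-(1-o(1))n$. The remaining $k$ are covered by Cases 1 and 2 above. This proves part 1.

Now let $k\to\infty$. For $n\ge2k^22^k$ we have $k\le k_0$, so $\mu_0>1$. For $\frac12k^22^k\le n\le2k^22^k$ we have $\log(1/p)=(1+o(1))k^2$. Hence \eqref{logmu} gives $n_k=(1+o(1))k^22^k$.

In the latter range, replacing $n$ by $n+1$ multiplies both $\binom nk$ and $p$ by $1+O(k/n)$. It therefore multiplies $\mu_0$ by $2\exp(O(k2^k/n))=2+o(1)$. So for $n=n_k-m$ with $|m|\le k^4$,
\[ \log\mu_0=-(1+o(1))m+O(1).\]
Moreover, the definitions give
\[ \log(\mu_\ell/\mu_0)=(1+o(1))k^2\ell,\qquad\log(\nu_\ell/\mu_0)=(2+o(1))k\ell.\]
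Parts 2 and 3 now follow from Theorem \ref{third}.
\end{proof}

\section{Final remarks}

Theorem \ref{third} determines the laws of $\kappa$ and $\lambda$ up to $o(1)$ for all $n$ and $k$. Theorem \ref{second} gives the order of $\cL_2$ for all $2\le k\le k_0$, but not always the leading constant. For fixed $k\ge3$ we only place that constant between $1/k$ and $1/(k-1)$. Estimate \eqref{comp} and Lemma \ref{plant} suggest that the missing step is to count the connected sets of size $\Theta(n/\log n)$ with minimum degree $k$. The constant is also left open when $k_0-k$ is bounded, where it matters which sizes such sets can have.

The size in Theorem \ref{first} has the same order as the largest cluster in bond percolation on $Q^n$ with edge probability $1/n$. That model lies in the slightly subcritical regime studied by Hulshof and Nachmias \cite{HN}. It would be interesting to know the fluctuations of $\cL_1$ in $Q^n(1)$.

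\end{document}
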